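\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Theorem \ref{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Flat}{\mathcal{F}_{\mathbb{Z}}}
\newcommand{\Loops}{\Omega_*^{\mathsf{M}}}
\newcommand{\Ainf}{\mathsf{A}_\infty}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\EZ}{\mathsf{EZ}}
\newcommand{\C}{C_\bullet}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\vp}{\tilde{\varphi}}

\begin{document}

\title{Flat $\mathbb{Z}$-graded connections and cut loops}
\author{Claude}
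\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arias Abad and Sch\"atz proved that holonomy is an $\Ainf$ quasi-equivalence from
flat $\mathbb{Z}$-graded connections on a connected manifold to representations of
the chains on its based loop space. We give a short, self-contained proof,
including the construction of the functor. Cutting each loop into two paths turns
full faithfulness into a local statement, which follows from the Poincar\'e lemma
by Mayer--Vietoris. Essential surjectivity is then an induction on dimension.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{In a few words}

Let $(X,*)$ be a connected pointed manifold, $G=\Loops X$ its monoid of Moore loops
and $A=\C(G)$ the Pontryagin algebra. Holonomy makes the fibre over $*$ of a flat
graded vector bundle into an $A$-module. One wants to compare morphisms of bundles,
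which are differential forms and hence local on $X$, with derived morphisms of
$A$-modules, where no locality is visible.

To make it visible, cut each loop into an outgoing and a returning path. The space
of all cut loops is homotopy equivalent to $G$. The space of loops cut inside a given
ball is homotopy equivalent to $G\times G$, so its chains are quasi-isomorphic to the
\emph{free} bimodule $A\otimes A$. Over a ball the comparison is therefore the
Poincar\'e lemma, and one passes from balls to $X$ as in the textbook proof of
de Rham's theorem.

\subsection*{In more words}

Write $\Flat(X)$ for the dg category of flat $\mathbb{Z}$-graded connections and
$\Rep(A)$ for that of finite-dimensional $\Ainf$-modules over $A$. Using Chen's
iterated integrals \cite{Chen}, Arias Abad and Sch\"atz \cite{AS} constructed an
$\Ainf$-functor $\vp$ between them and proved the following result.

\begin{maintheorem}[Arias Abad--Sch\"atz]
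For every connected manifold $X$, the $\Ainf$-functor
\[ \vp:\Flat(X)\to\Rep(\C(\Loops X)) \]
is a quasi-equivalence: $\vp_1$ is a quasi-isomorphism on all Hom-complexes, and
$\vp$ induces an equivalence of homotopy categories.
\end{maintheorem}

We prove this statement for the same functor, without any compactness assumption or
condition on $\pi_1(X)$. No result of \cite{AS} is used. The two proofs compare as
follows.

\begin{center}
\small
\begin{tabular}{|l|p{6.3cm}|p{4.7cm}|}
\hline
\textbf{step} & \textbf{in \cite{AS}} & \textbf{here}\\ \hline
the functor & formal holonomies, their gauge invariance, trivializations near a loop
 & one linear ODE\\ \hline
morphisms & the F\'elix--Halperin--Thomas comparison of the bar construction of $A$
 with $\C(X)$ \cite{FHT}, its identification with $\vp_1$, its extension to local
 coefficients, a spectral sequence
 & Mayer--Vietoris and one explicit homotopy, for all objects at once\\ \hline
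objects & homotopy transfer, lifting of Maurer--Cartan elements up to gauge
 & induction on dimension\\ \hline
\end{tabular}
\end{center}

Other proofs are known. Antweiler \cite{Antweiler} extends the theorem to projectively
flat connections, using a general theorem on twisted complexes to reduce to objects in
degree zero. One can also obtain an equivalence by passing through $\infty$-local
systems. This combines the correspondence of Block--Smith \cite{BS}, reproved with
sheaves by Chuang--Holstein--Lazarev \cite{CHL}, with either Holstein's theorem
\cite{Holstein} or the cobar model of $A$ and Koszul duality; see \cite{RZ} and
\cite[\S5.5]{Antweiler}.

The proof below needs no intermediate category, no reduction of the Hom-complexes to
ordinary local systems, and no bar or cobar model of a space. From topology it takes
only homotopy invariance, barycentric subdivision, the Eilenberg--Zilber theorem,
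induction over open sets, and the flat bundle attached to a representation of
$\pi_1$.

Several ideas are borrowed. The functor is that of \cite{AS}, and the identities in
Proposition \ref{identities} are versions of Chen's. Higher holonomy is treated by
differential equations in Igusa \cite{Igusa} and in \cite{Antweiler}; for the resulting
homotopy invariance see \cite{AQV,CHL}. The induction over open sets is the one in
Bredon's proof of de Rham's theorem \cite{Bredon}. The closest precedent for our use of
it is Igusa \cite[\S8]{IgusaTw}, who compares the complex of a superconnection with a
twisted tensor product by Mayer--Vietoris. Derived Hom over $A$ as cohomology with
local coefficients appears in \cite{Holstein,Malm}. Building objects from ordinary
local systems by cones is a standard device, used in \cite{BS}. The contribution of this
note is to localize the Hom-complexes of $\Rep(A)$ by means of cut loops, and to
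recognize $\vp_1$ in the result through the homotopy \eqref{homotopy}.

\subsection*{Organization of the paper}

Definitions and standard facts are collected in \S\ref{prelim}, and $\vp$ is
constructed in \S\ref{transport}. The proof itself occupies \S\ref{cut}, which
establishes a de Rham theorem for cut loops, and \S\ref{equivalence}, which deduces
Theorem \ref{main}.

\subsubsection*{Conventions}
\begin{itemize}
\item Vector spaces, bundles and chains are over $\Bbbk=\mathbb{C}$ or $\R$.
Manifolds are Hausdorff and second countable.
\item Differentials have degree $+1$, so chains have degrees $\le0$. On linear maps,
$df=d\circ f-(-1)^{|f|}f\circ d$.
\item If $f$ and $g$ are linear maps whose values can be composed, we put
\[ (f\cdot g)(y\otimes y')=(-1)^{|g||y|}f(y)\circ g(y'). \]
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Representations of dg algebras}

Let $A$ be an augmented dg algebra with augmentation ideal $\bar A$. For complexes
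$V,W$, let $\HC(V,W)$ be the graded space of Hochschild cochains of $A$ with values
in $\Hom(V,W)$. We write its elements as series
\[ \sum_{p\ge0}\theta^pf_p,\qquad f_p:\bar A^{\otimes p}\to\Hom(V,W), \]
where the symbol $\theta$, of degree $1$, records the suspensions. We call $p$ the
\emph{length}. The cup product and the untwisted differential are
\[
(\theta^pf)(\theta^qg)=(-1)^{q|f|}\theta^{p+q}f\cdot g,\qquad
b'(\theta^pf)=(-1)^p\theta^p\,df+\theta^{p+1}\sum_{i=1}^p(-1)^if\circ m_i,
\]
where $m_i$ multiplies the arguments in positions $i$ and $i+1$.

\begin{definition}
A \emph{representation} of $A$ is a complex $(V,\partial)$ with an element
$\tau=\sum_{p\ge1}\theta^p\tau_p\in\HC(V,V)$ of degree $1$ such that
$b'\tau+\tau\tau=0$. For representations $V,W$, we give $\HC(V,W)$ the differential
\[ bf=b'f+\tau_Wf-(-1)^{|f|}f\tau_V. \]
With these Hom-complexes and the cup product, the representations of finite total
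dimension form the dg category $\Rep(A)$.
\end{definition}

A left dg module $\rho_V:A\to\End V$, of any dimension, is a representation with
$\tau=\theta\rho_V|_{\bar A}$. Between dg modules, the differential in lengths $0$
and $1$ is
\begin{equation}\label{low}
bf=df+\theta(\rho_W\cdot f-f\cdot\rho_V),\qquad
b(\theta g)=-\theta\,dg+\theta^2(\rho_W\cdot g-g\circ m_1+g\cdot\rho_V).
\end{equation}
Recall the bar resolution of a dg module $V$ (see for instance \cite{FHT}):
\[ \varepsilon:\tilde V=\bigoplus_{p\ge0}A\otimes(\s\bar A)^{\otimes p}\otimes V
\longrightarrow V, \]
where $\s$ is suspension. It is a quasi-isomorphism of dg modules, and
$\HC(V,W)\cong\Hom_A(\tilde V,W)$ for every dg module $W$.

\begin{lemma}\label{bar}
Let $V,W$ be dg modules.
\begin{enumerate}
\item The functor $C\mapsto C\otimes_A\tilde V$ on dg bimodules and the functor
$N\mapsto\HC(N,W)$ on dg modules are exact and preserve quasi-isomorphisms. The
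first preserves direct sums, and the second turns them into products.
\item For any complex $L$, the map $\HC(A\otimes L,W)\to\Hom(L,W)$,
$f\mapsto f_0(1\otimes-)$, is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As graded spaces, the values of the functors are
$\bigoplus_pC\otimes(\s\bar A)^{\otimes p}\otimes V$ and
$\prod_p\Hom((\s\bar A)^{\otimes p}\otimes N,W)$. This gives exactness and the claim
on sums. By passing to cones, it remains to see that acyclicity is preserved. An
acyclic $C$ or $N$ is contractible over $\Bbbk$, so the length-preserving part of the
differential is acyclic. The other part lowers the length in the sum and raises it in
the product. A cocycle can therefore be removed by coboundaries one length at a time,
from the top in the sum and from the bottom in the product.

(2) The bar resolution of $A\otimes L$ is $\tilde A\otimes L$. The inclusion
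$A\to\tilde A$, $a\mapsto a\otimes1$, is a homotopy equivalence of left dg modules, by
the usual contraction that moves the last factor into the bar. Tensor it with $L$ and
apply $\Hom_A(-,W)$.
\end{proof}

\subsection{Flat $\mathbb{Z}$-graded connections}

\begin{definition}
An object of $\Flat(X)$ is a graded vector bundle $E$ of finite total rank, with an
operator $D$ of total degree $1$ on $\Omega(X,E)$ that satisfies the Leibniz rule and
$D^2=0$. The morphisms from $E$ to $F$ form the complex $\Omega(X,\Hom(E,F))$, with
differential $D\phi=D_F\circ\phi-(-1)^{|\phi|}\phi\circ D_E$.
\end{definition}

Pullback along a smooth map is a dg functor. In particular, restriction to a point $x$
gives complexes $(E|_x,\partial)$ and linear maps $\phi|_x$.

A \emph{word} is a sequence $w=(\phi_1,\dots,\phi_r)$ of homogeneous morphisms
$\phi_i:E_i\to E_{i-1}$. For $0\le i\le r$ it splits into $w_{\le i}$ and $w_{>i}$,
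where an empty part stands for the object $E_i$. Put $n_i=\sum_{j\le i}(|\phi_j|-1)$
and
\[
\beta w=\sum_{i=1}^r(-1)^{n_{i-1}}(\dots,D\phi_i,\dots)
+\sum_{i=1}^{r-1}(-1)^{n_i}(\dots,\phi_i\phi_{i+1},\dots).
\]
An \emph{$\Ainf$-functor} $\vp:\Flat(X)\to\Rep(A)$ consists of objects $\vp(E)$ and, for
$r\ge1$, morphisms $\vp(w)=\vp_r(w):\vp(E_r)\to\vp(E_0)$ of degree $n_r+1$, multilinear
in $w$, such that
\begin{equation}\label{ainf}
b\,\vp(w)+\sum_{i=1}^{r-1}(-1)^{n_i}\vp(w_{\le i})\,\vp(w_{>i})=\vp(\beta w).
\end{equation}
It is \emph{unital} if $\vp_1$ preserves identities and the higher $\vp_r$ vanish on
words containing an identity. In that case $\vp_1$ induces a functor of homotopy
categories.

\subsection{Moore paths}

A \emph{Moore path} is a smooth map $\gamma:\R\to X$ with a length $l\ge0$, such that
$\gamma$ is constant near $(-\infty,0]$ and near $[l,\infty)$. Its endpoints are
$e_0(\gamma)=\gamma(0)$ and $e_1(\gamma)=\gamma(l)$, and its reverse is
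$\bar\gamma(t)=\gamma(l-t)$. The concatenation $\gamma\gamma'$ runs through $\gamma$
first. Paths of length zero are units, written $1$. The paths from $*$ to $*$ form the
monoid $G=\Loops X$.

A family of paths parametrized by a manifold $S$, possibly with corners, is
\emph{smooth} if the length $S\to\R$ and the evaluation $S\times\R\to X$ are smooth.
Reversal and concatenation preserve smooth families. Let $Y$ be a space of paths, or of
tuples of paths. A differential form on $Y$ is a choice of a form on $S$ for each smooth
family $S\to Y$, compatible with pullback. We denote pullbacks by substitution: for
example, $\omega(\gamma\gamma')$ is the pullback of $\omega$ along concatenation.

Let $\C(Y)$ be the complex of smooth singular chains. (Everything below also holds for
normalized chains.) By the Eilenberg--Zilber theorem \cite[\S29]{May}, the shuffle map
$\EZ:\C(Y)\otimes\C(Y')\to\C(Y\times Y')$ is a quasi-isomorphism. It is associative, so
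\[ A=\C(G) \]
is an augmented dg algebra, and actions of $G$ induce actions of $A$ on chains. By
smooth approximation, $H^0(A)=\Bbbk[\pi_1(X,*)]$.

For a finite-dimensional complex $M$, define $I:\Omega(Y)\otimes M\to\Hom(\C(Y),M)$ on
$k$-simplices $\sigma$ by
\[ I(\alpha\otimes m)(\sigma)=(-1)^{k(k+1)/2+k|m|}
\Big(\int_{\Delta_k}\sigma^*\alpha\Big)m. \]
By Stokes' theorem, $I$ is a chain map. The shuffles triangulate a product of
simplices, so for forms with composable values Fubini's theorem gives
\begin{equation}\label{fubini}
I(\mathrm{pr}_1^*\omega\wedge\mathrm{pr}_2^*\omega')\circ\EZ=I\omega\cdot I\omega'.
\end{equation}

\section{Parallel transport and the functor}\label{transport}

\subsection{Holonomy along Moore paths}

Let $f:S\times\R\to X$ be a smooth family of paths. Put $f_0(s,t)=f(s,0)$, and let
$\iota$ denote contraction with $\partial_t$.

\begin{lemma}\label{ode}
For each $E\in\Flat(X)$ there is a unique closed morphism $T_E:f^*E\to f_0^*E$ of degree
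zero with $\iota T_E=0$ and $T_E|_{t=0}=1$. It is invertible.
\end{lemma}

\begin{proof}
Unique local solutions glue, so we may assume that $S$ is contractible and trivialize
$f^*E$. Its connection then has the form $D_t+dt\,(\partial_t+\xi(t))$, where $D_t$ is
the restriction to $S\times\{t\}$ and $\xi(t)$ is a matrix of forms on $S$, of total
degree zero. Flatness gives $\dot D_t+\xi D_t-D_t\xi=0$. The connection on $f_0^*E$ is
$D_0+dt\,\partial_t$. Thus a morphism $T=T(t)$ without $dt$-component is closed exactly
when
\begin{equation}\label{eqode}
\dot T=T\xi\qquad\text{and}\qquad TD_t=D_0T.
\end{equation}
At each point of $S$, the first equation is a linear ODE in a finite-dimensional
algebra. It has a unique solution with $T(0)=1$, which is smooth and invertible. The
second equation follows, since
$\partial_t(TD_tT^{-1})=T(\xi D_t+\dot D_t-D_t\xi)T^{-1}=0$.
\end{proof}

For a morphism $\phi:E\to F$, define forms $u_\phi(t)$ and $v_\phi(t)$ on $S$ by
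\[ T_F\,(f^*\phi)\,T_E^{-1}=u_\phi(t)+dt\,v_\phi(t). \]
Where $t\ge l$ the paths are stationary, so $T_E(t)$ is constant in $t$ and
$v_\phi(t)=0$.

\begin{definition}
Locally on $S$, choose a constant $L\ge l$. The \emph{holonomies} of an object and of a
word are
\[
\hol(E)=T_E(L),\qquad
\hol(w)=\Big(\int_{0\le t_1\le\dots\le t_r\le L}
v_{\phi_1}(t_1)\cdots v_{\phi_r}(t_r)\Big)\hol(E_r),
\]
where the $t_i$ are integrated as parameters.
\end{definition}

These are independent of $L$ and compatible with pullback, so they are forms on the space
of paths. In particular, $\hol(E):e_1^*E\to e_0^*E$ is a closed isomorphism, equal to
$1$ on constant paths.

\begin{proposition}\label{identities}
The holonomies satisfy
\begin{equation}\label{product}
\hol(w)(\gamma\gamma')=\sum_{i=0}^r\hol(w_{\le i})(\gamma)\,\hol(w_{>i})(\gamma')
\end{equation}
for $r\ge0$ and, for $r\ge1$,
\begin{equation}\label{stokes}
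D\,\hol(w)+\hol(\beta w)
=(-1)^{n_{r-1}}\hol(w_{\le r-1})\,e_1^*\phi_r-e_0^*\phi_1\,\hol(w_{>1}).
\end{equation}
\end{proposition}

\begin{proof}
Mark the data of a family $\gamma'$ by a prime, and let $l$ be the length of $\gamma$.
The shift $(s,t)\mapsto(s,t-l(s))$ preserves $\partial_t$. By uniqueness for the ODE, the
transport along $\gamma\gamma'$ is therefore $T_E(t)$ for $t\le l$ and
$\hol(E)(\gamma)\,T'_E(t-l)$ for $t\ge l$. The corresponding form $v_\phi$ is that of
$\gamma$ on the first region, and is
$\hol(F)(\gamma)\,v'_\phi(t-l)\,\hol(E)(\gamma)^{-1}$ on the second. Splitting the integral
according to the number of variables below $l$ gives \eqref{product}.

Conjugation by $T$ respects differentials and products, so
\[ v_{D\phi}=\dot u_\phi-Dv_\phi,\qquad
v_{\phi\psi}=v_\phi u_\psi+(-1)^{|\phi|}u_\phi v_\psi. \]
By the first identity, $D\,\hol(w)$ and the terms of $\hol(\beta w)$ containing some
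$D\phi_i$ add up to
\[ \sum_{i=1}^r(-1)^{n_{i-1}}\Big(\int v_{\phi_1}(t_1)\cdots\dot u_{\phi_i}(t_i)\cdots
v_{\phi_r}(t_r)\Big)\hol(E_r). \]
In the $i$th term, integrate $t_i$ from $t_{i-1}$ to $t_{i+1}$, with $t_0=0$ and
$t_{r+1}=L$. By the second identity, the upper limit of term $i$ and the lower limit of
term $i+1$ combine to $-(-1)^{n_i}\hol(\dots,\phi_i\phi_{i+1},\dots)$. These cancel the
rest of $\hol(\beta w)$. The two remaining limits give the right side of \eqref{stokes},
because $u_{\phi_1}(0)=e_0^*\phi_1$ and
$u_{\phi_r}(L)\,\hol(E_r)=\hol(E_{r-1})\,e_1^*\phi_r$.
\end{proof}

\subsection{Restriction to based loops}

Over $G$, the bundles $e_0^*E$ and $e_1^*E$ are constant with fibre $(E|_*,\partial)$.
Put
\[ \rho(E)=I(\hol(E)|_G):A\to\End E|_*,\qquad
\rho(w)=I(\hol(w)|_G):A\to\Hom(E_r|_*,E_0|_*). \]
Since $\hol(E)$ is closed, \eqref{product} and \eqref{fubini} show that $\rho(E)$ makes
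$E|_*$ a dg module.

\begin{proposition}
The following formulas define a unital $\Ainf$-functor $\Flat(X)\to\Rep(A)$:
\[ \vp(E)=(E|_*,\rho(E)),\qquad \vp_1(\phi)=\phi|_*+\theta\rho(\phi),\qquad
\vp_r(w)=\theta\rho(w)\quad(r\ge2). \]
\end{proposition}

\begin{proof}
Expand \eqref{ainf} by length, using \eqref{low}. In length $0$ it says that restriction
to $*$ is a dg functor. In lengths $1$ and $2$ it reads
\begin{gather*}
-d\rho(w)-\phi_1|_*\cdot\rho(w_{>1})+(-1)^{n_{r-1}}\rho(w_{\le r-1})\cdot\phi_r|_*
=\rho(\beta w),\\
-\rho(w)\circ m_1+\sum_{i=0}^r\rho(w_{\le i})\cdot\rho(w_{>i})=0.
\end{gather*}
These are the images under $I$ of \eqref{stokes} and \eqref{product}. There are no
longer terms. Unitality holds because $v_\phi=0$ when $\phi$ is an identity.
\end{proof}

\begin{remark}
This is the functor of \cite{AS}. Indeed, suppose the paths lie in an open set where the
bundles are trivial, with connections $d+\alpha_i$. Then $\xi=\iota f^*\alpha_i$, and
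Picard iteration gives
\[ T(t)^{-1}T(t')=\sum_{k\ge0}\int_{t\le t_1\le\dots\le t_k\le t'}
\xi(t_1)\cdots\xi(t_k). \]
So $\hol(w)$ is the iterated integral of
$1\otimes e^{\alpha_0}\otimes\phi_1\otimes e^{\alpha_1}\otimes\dots\otimes\phi_r\otimes
e^{\alpha_r}$, where $e^\alpha=\sum_k\alpha^{\otimes k}$. It is unchanged when loops are
rescaled to length one. In \cite{AS} the holonomies are defined by this expression and then
integrated over simplices of loops, as above. Only the numbering of words and the sign
conventions differ; ours follow the Koszul rule and make the unit loop act as the identity.
\end{remark}

\section{Cutting the loops}\label{cut}

\subsection{The space of cut loops}

\begin{definition}
A \emph{cut loop} is a pair $(\gamma,\gamma')$ of Moore paths, with $\gamma$ going from $*$
to some point $e(\gamma,\gamma')\in X$ and $\gamma'$ going from that point to $*$. We write
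$Q$ for the space of cut loops, and $Q_U=e^{-1}(U)$ for $U\subseteq X$ open.
\end{definition}

The monoid $G$ acts on both sides by $g(\gamma,\gamma')g'=(g\gamma,\gamma'g')$. This does
not move the cut point, so each $\C(Q_U)$ is a dg bimodule over $A$. Call $U$ \emph{convex}
if it is diffeomorphic to a nonempty convex open subset of a Euclidean space. Given such a
diffeomorphism and $x\in U$, let $c_y$ be the segment from $y\in U$ to $x$, parametrized by
a fixed cutoff function as a Moore path of length one.

\begin{lemma}\label{paths}
The following maps are smooth homotopy equivalences:
\begin{enumerate}
\item $\mu:Q\to G$, given by $\mu(\gamma,\gamma')=\gamma\gamma'$;
\item $j:G\times G\to Q_U$, given by $j(g,g')=(g\lambda,\bar\lambda g')$, where $U$ is
convex and $\lambda$ is a path from $*$ to $x\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every path $c$ can be grown out of its initial point. That is, there are paths $c^z$, for
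$z\in[0,1]$, which depend smoothly on $(c,z)$, start at $c(0)$, stay in the image of $c$,
and satisfy $c^0=1$ and $c^1=c$. To construct them, fix a smooth nondecreasing function
$\kappa$ that equals $t$ for $t\le0$ and is constant for $t\ge1$. Let $l$ be the length of
$c$. First increase the length of the constant path from $0$ to $l+2$. Then run through the
paths $t\mapsto c\big(a(l+\kappa(t-l))\big)$ for $a\in[0,1]$. Finally decrease the length
to $l$. Make each stage stationary near its ends.

This provides two homotopies, both smooth in all the data:
\[ c\bar c\simeq1\ \text{ through }\ c^z\overline{c^z},\qquad\quad
(\gamma,\gamma')\simeq(\gamma c,\bar c\gamma')\ \text{ through }\
(\gamma c^z,\overline{c^z}\gamma'). \]
The first fixes the endpoints. The second stays in $Q_U$ if $c$ lies in $U$.

For (1), the map $g\mapsto(1,g)$ is a section of $\mu$, and
$(\gamma,\gamma')\simeq(\gamma\bar\gamma,\gamma\gamma')\simeq(1,\gamma\gamma')$.

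For (2), put $k(\gamma,\gamma')=(\gamma c_y\bar\lambda,\lambda\bar c_y\gamma')$, where
$y=e(\gamma,\gamma')$. Since $c_x$ is constant,
\begin{align*}
kj(g,g')&=(g\lambda c_x\bar\lambda,\ \lambda\bar c_x\bar\lambda g')\simeq(g,g'),\\
jk(\gamma,\gamma')&=(\gamma c_y\bar\lambda\lambda,\ \bar\lambda\lambda\bar c_y\gamma')
\simeq(\gamma c_y,\bar c_y\gamma')\simeq(\gamma,\gamma').\qedhere
\end{align*}
\end{proof}

Both $\mu$ and $j$ are equivariant on both sides. Hence
\begin{equation}\label{bimodules}
\mu_*:\C(Q)\to A\qquad\text{and}\qquad j_*\circ\EZ:A\otimes A\to\C(Q_U)
\quad(U\text{ convex})
\end{equation}
are quasi-isomorphisms of dg bimodules. The homotopies need not be equivariant for this.

\subsection{A de Rham theorem}\label{derhamsection}

Fix $E,F\in\Flat(X)$. Let $V=\vp(E)$ and $W=\vp(F)$, and put
\[ N_U=\C(Q_U)\otimes_A\tilde V, \]
a left dg module over $A$. Suppose that $\omega\in\Omega(Q_U)\otimes\Hom(V,W)$ is
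\emph{right equivariant}, meaning that $\omega(qg)=\omega(q)\,\hol(E)(g)$ on
$Q_U\times G$. By \eqref{fubini}, $I\omega$ is then right $A$-linear. So we can define
\[ [\omega]:N_U\to W,\qquad [\omega](y\otimes v)=I\omega(y)\,\varepsilon(v), \]
and $d[\omega]=[D\omega]$. We regard $[\omega]$ as an element of length zero in
$\HC(N_U,W)$.

Given $\phi\in\Omega(U,\Hom(E,F))$, evaluate it at the cut point and transport the result
to $*$:
\[ \omega_\phi(\gamma,\gamma')=\hol(F)(\gamma)\;e^*\phi\;\hol(E)(\gamma'). \]
The holonomies are closed, so $D\omega_\phi=\omega_{D\phi}$. By \eqref{product},
$\omega_\phi$ is right equivariant and also satisfies
$\omega_\phi(gq)=\hol(F)(g)\,\omega_\phi(q)$. The latter identity makes the length one part
of $b[\omega_\phi]$ vanish, by \eqref{low} and \eqref{fubini}. We obtain a chain map,
compatible with restriction to smaller open sets,
\[ \Phi_U:\Omega(U,\Hom(E,F))\to\HC(N_U,W),\qquad\phi\mapsto[\omega_\phi]. \]

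\begin{proposition}\label{derham}
If $X$ is connected, then $\Phi_X$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
We use induction over open sets \cite[Lemma V.9.5]{Bredon}. It states that a property of
open subsets of a manifold holds for the whole manifold, provided that
\begin{itemize}
\item[(i)] it holds for the empty set and for convex sets;
\item[(ii)] it holds for $U\cup U'$ whenever it holds for $U$, $U'$ and $U\cap U'$;
\item[(iii)] it is preserved by disjoint unions.
\end{itemize}
Our property is that $\Phi_U$ is a quasi-isomorphism.

(i) The empty case is trivial. Let $U$ be convex and $x\in U$. As $X$ is connected, there is
a path $\lambda$ from $*$ to $x$. By \eqref{bimodules} and Lemma \ref{bar}, the maps
\[ \HC(N_U,W)\to\HC(A\otimes\tilde V,W)\to\Hom(\tilde V,W) \]
are quasi-isomorphisms. Their composite evaluates at the point $(\lambda,\bar\lambda)$ of
$Q_U$, so it sends $\Phi_U(\phi)$ to
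\[ \hol(F)(\lambda)\circ\phi|_x\circ\hol(E)(\bar\lambda)\circ\varepsilon. \]
Here the holonomies are isomorphisms of complexes, and $\varepsilon$ is a homotopy
equivalence over $\Bbbk$. It remains to see that $\phi\mapsto\phi|_x$ is a
quasi-isomorphism. Holonomy along the family $(c_y)_{y\in U}$ identifies $E|_U$ and $F|_U$
with the constant objects with fibres $E|_x$ and $F|_x$. The map becomes evaluation
\[ \Omega(U)\otimes\Hom(E|_x,F|_x)\to\Hom(E|_x,F|_x), \]
which is a quasi-isomorphism by the ordinary Poincar\'e lemma.

(ii) Let $C=\C(Q_U)+\C(Q_{U'})\subseteq\C(Q_{U\cup U'})$. This inclusion is a
quasi-isomorphism by barycentric subdivision. The proof of \cite[Proposition 2.21]{Hatcher}
applies unchanged, since it only precomposes simplices with affine maps, and $e\circ\sigma$ is
continuous for every smooth simplex $\sigma$. There is also an exact sequence of dg
bimodules
\[ 0\to\C(Q_{U\cap U'})\to\C(Q_U)\oplus\C(Q_{U'})\to C\to0. \]
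By Lemma \ref{bar}, the restriction $\HC(N_{U\cup U'},W)\to\HC(C\otimes_A\tilde V,W)$ is a
quasi-isomorphism, and
\[ 0\to\HC(C\otimes_A\tilde V,W)\to\HC(N_U,W)\oplus\HC(N_{U'},W)\to
\HC(N_{U\cap U'},W)\to0 \]
is exact. The Mayer--Vietoris sequence of $\Hom(E,F)$-valued forms is exact by a partition
of unity, and the maps $\Phi$ send it to this sequence. Apply the five lemma.

(iii) If $U$ is the disjoint union of open sets $U_i$, then
$\C(Q_U)=\bigoplus_i\C(Q_{U_i})$. Hence $\Phi_U=\prod_i\Phi_{U_i}$ by Lemma \ref{bar}.
\end{proof}

\section{The quasi-equivalence}\label{equivalence}

\begin{theorem}\label{main}
Let $X$ be a connected manifold. Then $\vp:\Flat(X)\to\Rep(\C(\Loops X))$ is a
quasi-equivalence:
\begin{enumerate}
\item $\vp_1$ is a quasi-isomorphism on all Hom-complexes;
\item $\vp$ induces an equivalence of homotopy categories.
\end{enumerate}
\end{theorem}

\subsection{Comparing the morphisms}

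\begin{proof}[Proof of part (1)]
Keep the notation of \S\ref{derhamsection}. By \eqref{bimodules} and Lemma \ref{bar},
\[ \Pi:N_X\xrightarrow{\ \mu_*\otimes1\ }A\otimes_A\tilde V=\tilde V
\xrightarrow{\ \varepsilon\ }V \]
is a quasi-isomorphism of dg modules. In the bracket notation, $\Pi=[\mu^*\hol(E)]$. By
Lemma \ref{bar} again, composition with $\Pi$ is a quasi-isomorphism
$\HC(V,W)\to\HC(N_X,W)$. In view of Proposition \ref{derham}, it suffices to show that
$\phi\mapsto\vp_1(\phi)\Pi$ is chain homotopic to $\Phi_X$.

The homotopy integrates $\phi$ along the outgoing path. Put
\[ \eta_\phi(\gamma,\gamma')=\hol(\phi)(\gamma)\,\hol(E)(\gamma'). \]
This form on $Q$ is right equivariant. The case $r=1$ of \eqref{stokes} and \eqref{product}
gives
\begin{align*}
D\eta_\phi+\eta_{D\phi}&=\omega_\phi-\phi|_*\,\mu^*\hol(E),\\
\hol(F)(g)\,\eta_\phi(q)-\eta_\phi(gq)&=-\hol(\phi)(g)\,\hol(E)(\mu(q)).
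\end{align*}
After integration, these identities become
\[ d[\eta_\phi]+[\eta_{D\phi}]=\Phi_X(\phi)-\phi|_*\Pi,\qquad
\rho_W\cdot[\eta_\phi]-[\eta_\phi]\cdot\rho_{N_X}=-\rho(\phi)\cdot\Pi. \]
By \eqref{low}, they are the components of length $0$ and $1$ of
\begin{equation}\label{homotopy}
b[\eta_\phi]+[\eta_{D\phi}]=\Phi_X(\phi)-\vp_1(\phi)\,\Pi,
\end{equation}
and this equation has no other components.
\end{proof}

\subsection{Realizing a representation}

\begin{proof}[Proof of part (2)]
The induced functor is fully faithful by part (1). Call an object of $\Rep(A)$
\emph{realizable} if it is isomorphic in the homotopy category to some $\vp(E)$. We show that
every object $(V,\partial,\tau)$ is realizable. As $A$ lies in degrees $\le0$, each operator
$\tau_p(a_1,\dots,a_p)$ has degree $1-p+\sum_i|a_i|\le0$. Equality requires $p=1$ and
$|a_1|=0$. In that case the operator commutes with $\partial$, because $\tau_1$ is a chain
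map.

\smallskip
\emph{Objects in a single degree are realizable.} For such an object only $\tau_1$ survives,
and it makes $V$ a module over $H^0(A)=\Bbbk[\pi_1(X,*)]$. The associated ordinary flat
bundle, placed in the same degree, has this module as its holonomy.

\smallskip
\emph{Acyclic objects are realizable.} Choose $h$ with $\partial h+h\partial=1$ and regard it
as a cochain of length zero. Then $bh$ is $1$ plus terms of positive length, so a geometric
series inverts it. The inverse is closed, hence $1=b\big(h\,(bh)^{-1}\big)$. Thus $V$ is
isomorphic to $0=\vp(0)$ in the homotopy category.

\smallskip
\emph{Extensions of realizable objects are realizable.} Let $V'\subseteq V$ be a graded
subspace stable under $\partial$ and $\tau$, and let $V''=V/V'$. Choose a graded splitting.
The off-diagonal block of $\partial+\tau$ is then a cocycle $\psi\in\HC(V'',V')$ of degree
$1$. Suppose that $f':V'\to\vp(E')$ and $f'':V''\to\vp(E'')$ are homotopy equivalences. By
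part (1), the class $[f'][\psi][f'']^{-1}$ is represented by $\vp_1(\phi)$ for some closed
$\phi:E''\to E'$ of degree $1$. So there is an $h$ with
\[ f'\psi-\vp_1(\phi)f''=bh. \]
Give $E=E'\oplus E''$ the flat connection
$\left(\begin{smallmatrix}D'&\phi\\0&D''\end{smallmatrix}\right)$. In the solution of the
triangular equation $\dot T=T\xi$, the off-diagonal entry is
$\big(\int_0^tv_\phi\big)T_{E''}(t)$, as differentiation shows. Hence
\[ \hol(E)=\begin{pmatrix}\hol(E')&\hol(\phi)\\0&\hol(E'')\end{pmatrix}. \]
Since the differential of $E|_*$ has off-diagonal entry $\phi|_*$, the representation $\vp(E)$
is the extension with off-diagonal block $\vp_1(\phi)$. By the choice of $h$, the morphism
\[ \begin{pmatrix}f'&h\\0&f''\end{pmatrix}:V\to\vp(E) \]
is closed. By the five lemma, it induces a quasi-isomorphism $\HC(Z,V)\to\HC(Z,\vp(E))$ for
every $Z\in\Rep(A)$. By Yoneda's lemma, it is invertible in the homotopy category.

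\smallskip
We conclude by induction on $\dim V$. Let $V\ne0$, and let $n$ be the lowest degree with
$V^n\ne0$. Take $V'=\ker(\partial|_{V^n})$ if this kernel is nonzero, and
$V'=V^n\oplus\partial V^n$ otherwise. By the remarks on degrees above, $V'$ is stable under
$\partial$ and $\tau$. It is nonzero, and it either lies in a single degree or is acyclic. So
$V'$ is realizable. The quotient $V/V'$ is realizable by induction, and therefore so is $V$.
\end{proof}

\end{document}
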